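# A short proof of Geisser's formula relating the Brauer group to the Tate–Shafarevich group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geisser expressed the order of the Brauer group of an arithmetic surface in terms of the Tate–Shafarevich group of the Jacobian of its generic fibre. His proof rests on Saito's duality theorem for arithmetic surfaces. We give a proof on the generic fibre that does not use this theorem. An Euler characteristic count gives the formula up to the order of one finite group. A norm argument shows that this group is divisible, hence trivial. The proof treats number fields and function fields together, including the $p$-part in characteristic $p$.

## 1. Introduction

Let $K$ be a global field. Let $V$ be the spectrum of its ring of integers, or its smooth proper model in positive characteristic. Let $X$ be a regular surface and $X\to V$ a flat projective morphism with geometrically connected fibres and smooth generic fibre $C$. Let $A$ be the Jacobian of $C$.

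For a field $F\supseteq K$ put
$$\delta_F=[\mathbb Z:\deg \operatorname{Pic}(C_F)],\qquad \alpha_F=[A(F):\operatorname{Pic}^0(C_F)].$$
We write $\delta,\alpha$ when $F=K$. We write $\delta_v,\alpha_v,C_v$ when $F$ is the completion $K_v$ at a closed point $v$ of $V$.

**Theorem** (Geisser [Ge, Theorem 1.1]). *Suppose that $K$ has no real embeddings and that $\operatorname{Br}(X)$ is finite. Then $\operatorname{Sha}(A)$ is finite, and*
$$|\operatorname{Br}(X)|\,\alpha^2\delta^2=|\operatorname{Sha}(A)|\prod_v\alpha_v\delta_v .$$

### Previous work

Artin and Grothendieck [Gr] showed that $\operatorname{Br}(X)$ is finite if and only if $\operatorname{Sha}(A)$ is finite. Milne [Mi] and González-Avilés [GA] compared the two orders under restrictions on the local indices or periods, by computing the Cassels–Tate pairing on cocycles. The general formula has the following proofs.

* Geisser [Ge] proves a local-to-global exact sequence for $\operatorname{Br}(C)$ and then counts orders in several diagrams. The exact sequence comes from Saito's duality theorem for $H^3(X,\mathbb G_m)$ [Sa2], localization sequences on $X$, and an identification of Saito's duality map.
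* Flach and Siebel [FS, §5] treat number fields, including those with real places. They use étale sheaves on the compactified base, in a framework built on Saito's theorem.
* For function fields, the formula also follows by comparing the Artin–Tate formula with the Birch–Swinnerton-Dyer formula. See Liu–Lorenzini–Raynaud [LLR] and Lichtenbaum–Ramachandran–Suzuki [LRS].

Over number fields, the dual of Geisser's sequence is also known in the theory of zero-cycles. It is due to Saito, with a simplified proof by Colliot-Thélène [CT]; see [Wi, Remarque 1.1(iv)], and [ES] for zero-cycles of degree one. We use none of these results.

### What is new

The contribution of this note is the proof. Let $E_K$ be the middle cohomology group of the complex
$$\operatorname{Br}(C)\longrightarrow\bigoplus_v\operatorname{Br}(C_v)\longrightarrow\operatorname{Hom}(\operatorname{Pic}(C),\mathbb Q/\mathbb Z).$$
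There are two steps.

1. One Euler characteristic computation shows that $E_K$ is finite and that the formula holds with an extra factor $|E_K|$ (§3).
2. If $L/K$ is a finite Galois extension with $C(L)\ne\emptyset$, then $E_L$ is divisible and the norm $E_L\to E_K$ is surjective (§4).

Thus $E_K$ is finite and divisible, so it is zero. We never need $\operatorname{Sha}(A_L)$ to be finite.

The main new point is the surjectivity of the norm, which is proved just by extending characters. It replaces Saito's theorem and all the cohomology of the surface. The arithmetic inputs that remain are all used in [Ge] as well, except that we quote the Cassels–Tate sequence in the unconditional form in which it was published. We do not use Néron models, $L$-functions, or the Cassels–Tate pairing on $\operatorname{Sha}$.

The complex above and its comparison with the Cassels–Tate sequence come from [Ge], following [Mi, GA]. Section 3 condenses that comparison. Corestriction arguments for such complexes also occur in [Lia], and the torsion-freeness of the Tate module of $\operatorname{Sha}$ is used in a related setting in [St].

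## 2. Classical facts

From now on $K$ has no real embeddings, and $v$ runs over its nonarchimedean places. Complex places contribute nothing.

Let $P$ be the Picard scheme of $C$, with identity component $A$. We identify $A$ with its dual by the canonical polarization. The group $P(K_v)$ and its subgroups carry the $v$-adic topology. Groups of global points are discrete. A *character* of a group $M$ is a continuous homomorphism to the discrete group $\mathbb Q/\mathbb Z$, and $M^\vee$ is the group of characters.

**(F1) Class field theory.** The sequence
$$0\to\operatorname{Br}(K)\to\bigoplus_v\operatorname{Br}(K_v)\xrightarrow{\ \sum\operatorname{inv}_v\ }\mathbb Q/\mathbb Z\to0$$
is exact.

**(F2) The Hochschild–Serre and degree sequences** (see [GA, §§1–2]). For a global or local field $F\supseteq K$ there are exact sequences, functorial in $F$,
$$0\to\operatorname{Pic}(C_F)\to P(F)\to\operatorname{Br}(F)\to\operatorname{Br}(C_F)\to H^1(F,P)\to0,$$
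$$0\to A(F)\to P(F)\xrightarrow{\deg}\mathbb Z\to H^1(F,A)\to H^1(F,P)\to0.$$

**(F3) Lichtenbaum's local duality** ([Li]; in positive characteristic, [Sa1, Theorem 9.2]). For $b\in\operatorname{Br}(C_v)$ and a closed point $x\in C_v$, put $\langle b,x\rangle=\operatorname{inv}_{K_v(x)}b(x)$. This pairing induces an isomorphism
$$\operatorname{Br}(C_v)\cong\operatorname{Pic}(C_v)^\vee .$$
It is compatible with Tate's pairing $H^1(K_v,A)\times A(K_v)\to\mathbb Q/\mathbb Z$, whose sign we fix accordingly [Li, §4]. That is, if $b\in\operatorname{Br}(C_v)$ and $a\in H^1(K_v,A)$ have the same image in $H^1(K_v,P)$, then they define the same character of $\operatorname{Pic}^0(C_v)$.

**(F4) The Cassels–Tate sequence** ([GT, Main Theorem and (6)]; see [DH] for the flat duality used there). Localization and the sum of Tate's pairings form a complex in degrees $0,1,2$,
$$\mathcal A:\qquad H^1(K,A)\to\bigoplus_vH^1(K_v,A)\to A(K)^\vee .$$
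It satisfies $H^0(\mathcal A)=\operatorname{Sha}(A)$ and $H^2(\mathcal A)=0$. For every prime $\ell$, the $\ell$-primary part of $H^1(\mathcal A)$ is the Pontryagin dual of the Tate module $\varprojlim_n\operatorname{Sha}(A)[\ell^n]$.

A Tate module is torsion-free, and the Tate module of a finite group is zero. Hence *$H^1(\mathcal A)$ is always divisible, and it vanishes if $\operatorname{Sha}(A)$ is finite.*

**(F5) The Brauer group of the model** ([Mi, Lemma 2.6]). The kernel of $\operatorname{Br}(C)\to\prod_v\operatorname{Br}(C_v)$ is $\operatorname{Br}(X)$.

This is the only fact about $X$ that we use.

## 3. The count

For $F=K$ or $K_v$, use (F2) to define
$$R(F)=P(F)/\operatorname{Pic}(C_F)=\ker\big(\operatorname{Br}(F)\to\operatorname{Br}(C_F)\big),$$
$$T(F)=\mathbb Z/\deg P(F)=\ker\big(H^1(F,A)\to H^1(F,P)\big).$$
Both groups vanish if $C(F)\neq\emptyset$. By the Weil bound and Hensel's lemma, this holds for almost all $K_v$.

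All these groups are finite. This is clear for $T(F)$. The group $R(K_v)$ is a subgroup of $\mathbb Q/\mathbb Z$ killed by $\delta_v$, and (F1) gives an injection
$$R(K)\hookrightarrow\bigoplus_vR(K_v).\tag{1}$$
Taking degrees gives $|R(F)|=\alpha_F\cdot[\deg P(F):\deg\operatorname{Pic}(C_F)]$. Therefore
$$|R(F)|\,|T(F)|=\alpha_F\delta_F.\tag{2}$$

Now consider
$$\mathcal B:\qquad\operatorname{Br}(C)\to\bigoplus_v\operatorname{Br}(C_v)\xrightarrow{\ \lambda_K\ }\operatorname{Pic}(C)^\vee,\qquad\lambda_K\big((b_v)_v\big)(x)=\sum_v\langle b_v,x\rangle .$$
This is a complex for the usual reasons. A class $b\in\operatorname{Br}(C)$ extends to a projective model of $C$ over a dense open $U\subseteq V$. For $v\in U$, properness shows that its value at a closed point of $C_v$ comes from the Brauer group of a ring of local integers, which is zero. So $b_v=0$ by (F3). For a closed point $x\in C$, the sum $\sum_v\langle b_v,x\rangle$ is the sum of the local invariants of $b(x)$, which vanishes by (F1) for the field $K(x)$.

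We put $E_K=H^1(\mathcal B)$.

**Proposition 1.**

(a) *The map $\lambda_K$ is surjective.*

(b) *If $C(K)\ne\emptyset$, then $E_K$ is divisible.*

(c) *The group $\operatorname{Br}(X)$ is finite if and only if $\operatorname{Sha}(A)$ is. In that case $E_K$ is finite, and*
$$|\operatorname{Br}(X)|\,\alpha^2\delta^2=|E_K|\,|\operatorname{Sha}(A)|\prod_v\alpha_v\delta_v .$$

*Proof.* Let $\mathcal G$ be the exact complex of (F1). A constant class $\beta\in\operatorname{Br}(K_v)$ satisfies $\langle\beta,x\rangle=\deg(x)\operatorname{inv}_v(\beta)$. So pullback, together with $\deg^\vee$ in degree 2, defines a map of complexes $\mathcal G\to\mathcal B$. Call its kernel $\mathcal R$ and its cokernel $\mathcal P$.

By (F2), the first four rows below list the terms of these complexes. By (F2) and the compatibility in (F3), the natural maps form a surjection of complexes $\mathcal A\to\mathcal P$. Its kernel $\mathcal T$ is the last row.

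$$
\begin{array}{c|ccc}
&\text{degree }0&\text{degree }1&\text{degree }2\\ \hline
\mathcal R&R(K)&\bigoplus_v R(K_v)&(\mathbb Z/\delta)^\vee\\
\mathcal G&\operatorname{Br}(K)&\bigoplus_v\operatorname{Br}(K_v)&\mathbb Z^\vee\\
\mathcal B&\operatorname{Br}(C)&\bigoplus_v\operatorname{Br}(C_v)&\operatorname{Pic}(C)^\vee\\
\mathcal P&H^1(K,P)&\bigoplus_vH^1(K_v,P)&\operatorname{Pic}^0(C)^\vee\\
\mathcal A&H^1(K,A)&\bigoplus_vH^1(K_v,A)&A(K)^\vee\\
\mathcal T&T(K)&\bigoplus_vT(K_v)&(A(K)/\operatorname{Pic}^0(C))^\vee
\end{array}
$$

We thus have exact sequences of complexes
$$0\to\mathcal G/\mathcal R\to\mathcal B\to\mathcal P\to0,\qquad0\to\mathcal T\to\mathcal A\to\mathcal P\to0.\tag{3}$$
The terms of $\mathcal R$ and $\mathcal T$ are finite. Since $\mathcal G$ is exact, $H^i(\mathcal G/\mathcal R)\cong H^{i+1}(\mathcal R)$.

(a) We have $H^2(\mathcal G/\mathcal R)=0$, and $H^2(\mathcal P)$ is a quotient of $H^2(\mathcal A)=0$. Hence $H^2(\mathcal B)=0$.

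(b) If $C(K)\neq\emptyset$, then $\mathcal R=\mathcal T=0$. So $E_K\cong H^1(\mathcal P)\cong H^1(\mathcal A)$, which is divisible by (F4).

(c) By (3), $H^i(\mathcal B)$ is finite if and only if $H^i(\mathcal A)$ is. For $i=0$ this is the first assertion, by (F5). If $\operatorname{Sha}(A)$ is finite, then $H^1(\mathcal A)=0$, so $E_K$ is finite.

For a complex with finite cohomology put $\chi=|H^0|\,|H^2|/|H^1|$. This is multiplicative in short exact sequences, and it can be computed from the terms when they are finite. By (3) and (2),
$$\frac{\chi(\mathcal A)}{\chi(\mathcal B)}=\chi(\mathcal R)\chi(\mathcal T)=\frac{|R(K)|\,\delta}{\prod_v|R(K_v)|}\cdot\frac{|T(K)|\,\alpha}{\prod_v|T(K_v)|}=\frac{\alpha^2\delta^2}{\prod_v\alpha_v\delta_v}.$$
Finally, $\chi(\mathcal A)=|\operatorname{Sha}(A)|$ and $\chi(\mathcal B)=|\operatorname{Br}(X)|/|E_K|$. ∎

Parts (a) and (b) involve no finiteness hypothesis and no regular model. They apply equally to $C_L$ for any finite extension $L/K$.

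## 4. The norm argument

**Proposition 2.** *The group $E_K$ is always divisible.*

*Proof.* Choose a finite Galois extension $L/K$, with group $G$, such that $C(L)\ne\emptyset$. For a place $w$ of $L$ above $v$, write $C_w=C_{L_w}$. Then
$$\operatorname{Pic}(C_v)\subseteq P(K_v)\subseteq P(L_w)=\operatorname{Pic}(C_w).$$
We need two elementary remarks on these groups.

* *A character of one of them extends to the next.* Open subgroups form a basis of neighbourhoods of $0$ in $P(L_w)$, so we may divide by one and use the injectivity of $\mathbb Q/\mathbb Z$.
* *The subgroup $\operatorname{Pic}(C_v)$ is open in $P(K_v)$.* It contains the image of the norm $A(L_w)\to A(K_v)$. This image is open because the derivative of the norm is the trace, which is surjective.

Let $N:\bigoplus_w\operatorname{Br}(C_w)\to\bigoplus_v\operatorname{Br}(C_v)$ be the sum of the corestriction maps. Corestriction commutes with base change [CS, §3.8], and corestriction between local fields preserves invariants. Hence $N$ carries the image of $\operatorname{Br}(C_L)$ into the image of $\operatorname{Br}(C)$. For the same reasons, when local Brauer classes are viewed as characters by (F3),
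$$(Nc)_v=\sum_{w\mid v}c_w|_{\operatorname{Pic}(C_v)}.\tag{4}$$
In particular, $\lambda_K(Nc)$ is the restriction of $\lambda_L(c)$ to $\operatorname{Pic}(C)$. So $N$ induces a map $E_L\to E_K$.

The group $E_L$ is divisible by Proposition 1(b). It therefore suffices to show that every $b=(b_v)\in\ker\lambda_K$ is the norm of an element of $\ker\lambda_L$. Below we always extend the zero character by zero, so all families have finite support.

*Step 1: extend to $P(K_v)$.* Extend each $b_v$ to a character $\varphi_v$ of $P(K_v)$. The character $\sum_v\varphi_v|_{P(K)}$ vanishes on $\operatorname{Pic}(C)$, so it is a character of $R(K)$. By (1), it is the restriction of a character $(\psi_v)_v$ of $\bigoplus_vR(K_v)$.

View $\psi_v$ as a character of $P(K_v)$ that vanishes on the open subgroup $\operatorname{Pic}(C_v)$. After replacing $\varphi_v$ by $\varphi_v-\psi_v$, we have
$$\varphi_v|_{\operatorname{Pic}(C_v)}=b_v,\qquad\sum_v\varphi_v|_{P(K)}=0.$$

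*Step 2: extend to $P(L_w)$.* For each $v$ choose one place $w\mid v$, and extend $\varphi_v$ to a character $c_w$ of $P(L_w)=\operatorname{Pic}(C_w)$. Put $c_w=0$ at the other places. By (F3), this defines $c\in\bigoplus_w\operatorname{Br}(C_w)$. By (4), $Nc=b$. By Step 1, the character $\lambda_L(c)$ of $\operatorname{Pic}(C_L)=P(L)$ vanishes on $P(K)=P(L)^G$.

*Step 3: correct by an element of norm zero.* The subgroup $P(L)^G$ is the kernel of
$$P(L)\to\bigoplus_{\sigma\in G}P(L),\qquad x\mapsto(\sigma^{-1}x-x)_\sigma .$$
Since $\mathbb Q/\mathbb Z$ is injective, there are characters $f_\sigma$ of $P(L)$ such that
$$\lambda_L(c)(x)=\sum_{\sigma\in G} f_\sigma(\sigma^{-1}x-x)\qquad\text{for all }x\in P(L).$$
By Proposition 1(a) over $L$, we can write $f_\sigma=\lambda_L(d_\sigma)$ with $d_\sigma\in\bigoplus_w\operatorname{Br}(C_w)$.

The group $G$ acts on this direct sum. By transport of structure, $\lambda_L(\sigma d)(x)=\lambda_L(d)(\sigma^{-1}x)$ and $N(\sigma d)=Nd$. Hence
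$$c'=c-\sum_{\sigma\in G}(\sigma d_\sigma-d_\sigma)$$
satisfies $\lambda_L(c')=0$ and $Nc'=b$. ∎

**Proof of the Theorem.** The group $E_K$ is finite by Proposition 1(c) and divisible by Proposition 2. Hence $E_K=0$, and Proposition 1(c) is the required formula. ∎

**Remarks.**

1. When $\operatorname{Br}(X)$ is finite, we have also proved Geisser's exact sequence [Ge, Theorem 1.3]:
$$0\to\operatorname{Br}(X)\to\operatorname{Br}(C)\to\bigoplus_v\operatorname{Br}(C_v)\to\operatorname{Pic}(C)^\vee\to0.$$
2. All six complexes consist of torsion groups, so the proof can be run on $\ell$-primary parts. It gives the $\ell$-part of the formula whenever the $\ell$-primary part of $\operatorname{Br}(X)$ is finite. For odd $\ell$, real places contribute nothing and may be allowed. So, as in [Ge], the formula holds up to a power of $2$ over any number field. We do not reprove the refinement of [FS] that determines this power.
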